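\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gain of Energy on Breathing Billiards: a Sharp Uniform Bound
for the Circle and Unbounded Growth for Chaotic Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a disc whose radius is a periodic $C^6$ function of time, the energy
that a particle can gain is bounded by one constant, the same for all
initial conditions. This fails in the class $C^k$ for every $k<6$. For
$5\le k\le 6$ the gain at energy $E$ is $O(E^{1-k/6})$, with a sharp
exponent when $5<k<6$. If the disc is replaced by any smooth oval of
positive topological entropy, there are trajectories whose energy tends to
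infinity, for all smooth breathing laws outside a finite-dimensional family
and for all sinusoidal ones.
\end{abstract}

\section{Introduction}

A breathing billiard is a point particle that moves freely in a plane
region $R(t)\Omega$ and is reflected elastically by its boundary. Here $R$
is a positive periodic function, and $\Omega$ is a bounded convex table
with $C^\infty$ boundary of positive curvature and with the origin in its
interior. The unit disc gives the breathing circle. We measure the energy of
a particle with position $x$ and velocity $v$ by
$$E=\tfrac12\,|Rv-\dot Rx|^2 .$$
This quantity does not jump at impacts. It equals $R^2$ times the kinetic
energy whenever $\dot R=0$, and it is bounded exactly when the velocity is.

Oliffson Kamphorst and Pinto de Carvalho \cite{KP} proved that every
trajectory of the breathing circle has bounded velocity if $R$ is $C^k$,
$k>7$. They fix the angular momentum and find invariant curves near
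infinity, with no estimate of the gain or of its dependence on the angular
momentum. We know of no stronger bound in the literature on this model. The
later papers \cite{BM,LM} show that bounded energy can coexist with chaos.

We lower the regularity to $C^5$ and prove that, for $5\le k\le6$,
$$|E(t)-E(t_0)|\le C\,(1+E(t_0))^{1-k/6}$$
on all trajectories and for all times, with $C$ depending only on $R$
(Theorem~\ref{th:1}). For $k=6$ the gain is therefore uniformly bounded.
Theorem~\ref{th:2} shows that $6$ is the exact threshold for this property,
and that the exponent is attained for $5<k<6$. The threshold comes from the
trajectories that meet the wall at $45$ degrees, where the reduced map has
no twist. It is not seen in the motion along a diameter, which is the
Fermi--Ulam model of \cite{LL,Zh}. The scheme of the upper bound, averaging
followed by invariant curves, goes back to Arnold \cite{Ar}. Resonances
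without twist are also a classical subject \cite{HH}.

The paper \cite{KP} ends with the problem of extending boundedness to other
tables. We show that boundedness fails for every breathing table whose
static billiard has positive topological entropy, a generic property
\cite{XZ}. Unless $R$ solves one algebraic differential equation, some
trajectory has energy growing like a power of time (Theorem~\ref{th:3}).

Acceleration in chaotic tables was conjectured in \cite{LRA}. Gelfreich and
Turaev \cite{GT2} obtain it from two connected periodic orbits whose
lengths have a time-dependent ratio, which a breathing table never has; see
also \cite{DFT} for moving tables near an ellipse. The breathing case was
studied numerically and heuristically in \cite{KLS,Ba}. Our trajectories
alternate between two periodic orbits. This idea is Mather's and was
developed in \cite{BT,DLS,GT1} under a non-degeneracy condition of first
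order. The new point is that for a breathing table a condition of some
finite order always holds.

\section{The billiard map in the frame of the table}

We consider trajectories whose impacts are transversal to the moving wall
and finite in number on compact time intervals. For non-integer $k$, $C^k$
is the H\"older class.

We use the classical rescaling $y=x/R$, $d\tau=dt/R^2$ (see \cite{BK,Ba}),
and a prime for $d/d\tau$. Then $y'=Rv-\dot Rx$, so $E=|y'|^2/2$, and
between impacts
\begin{equation}\label{eq:y}
y''=-q(\tau)\,y,\qquad q=R^3\ddot R=-R\,(1/R)'' .
\end{equation}
At an impact $y'/R$ is the velocity relative to the wall, so $y$ is
reflected specularly in the fixed table $\Omega$. If $R$ is $C^k$, then $q$
is $C^{k-2}$. We call its period $T$. We shall also use this system for
periodic functions $q$ that do not come from any $R$.

The Hamiltonian $H=E+q|y|^2/2$ satisfies
\begin{equation}\label{eq:H}
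H'=q'|y|^2/2 .
\end{equation}
Hence $E$ changes by $O(1)$ in bounded time and grows at most linearly. The
passage from one impact to a later one preserves the integral of the
Poincar\'e--Cartan form $\lambda=y'\cdot dy-H\,d\tau$ over closed curves,
with $\tau$ taken modulo $T$.

From here to the end of Section~\ref{sec:gain}, $\Omega$ is the unit disc.
The angular momentum $L=y\wedge y'$ is conserved. At an impact
$e=E-L^2/2$ is half the square of the normal component of $y'$. Fix $L$ and
a reference value $e_0\ge1$, and put
$$E_0=e_0+L^2/2,\qquad \mu=1/E_0,\qquad \kappa=e_0/E_0,\qquad
h=\sqrt{2\kappa\mu}.$$
Thus $\kappa\in(0,1]$ is the squared sine of the angle with the wall, and
$\mu\le h\le\sqrt{2\mu}$. Define $\theta$, $X$, $u$ and $Q$ by
$$\tau=h\theta,\qquad 1-|y|^2=4\kappa X,\qquad E=E_0+e_0u,\qquad
Q(\theta)=\mu\, q(h\theta).$$
From $(|y|^2)''=4E-2q|y|^2$ and $E'=-q\,y\cdot y'$ we get
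\begin{equation}\label{eq:X}
X_{\theta\theta}=-2(1+\kappa u)+Q\,(1-4\kappa X),\qquad
u_\theta=2QX_\theta .
\end{equation}
A flight starts with $X=0$, $X_\theta=\sqrt{1+u}$ and ends at the next zero
of $X$. This defines a map $M_Q:(\theta,u)\mapsto(\bar\theta,\bar u)$ on a
cylinder of length $T/h$. For $Q=0$ it is
$$\bar\theta=\theta+\omega_\kappa(u),\qquad \bar u=u,\qquad
\omega_\kappa(u)=\frac{\sqrt{1+u}}{1+\kappa u},$$
and
\begin{equation}\label{eq:twist}
\omega_\kappa(0)=1,\qquad \omega_\kappa'(0)=\tfrac12-\kappa,\qquad
\omega_{1/2}''(0)=-\tfrac14 .
\end{equation}

\begin{lemma}\label{lem:map}
If $\|Q\|_{C^3}$ is small, $M_Q$ is an embedding of the annulus
$|u|\le1/2$ and preserves the integral of $u\,d\theta$ over closed curves.
If $Q_1,Q_2$ are two such functions and $\|Q_2\|_{C^4}\le1$, then
$$\|M_{Q_1}-M_{Q_2}\|_{C^4}\le C\|Q_1-Q_2\|_{C^3}.$$
All this is uniform in $\kappa$ and $h$.
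\end{lemma}

\begin{proof}
The system (\ref{eq:X}) is linear in $(1,X,X_\theta,u)$. On an interval of
bounded length its fundamental matrix $Y$, as an element of $C^4$, is a
Lipschitz function of $Q\in C^3$. For $Q_2$ it is bounded in $C^5$. The
solution starting at $\theta_0$ is given by $Y(\theta)Y(\theta_0)^{-1}$,
and the next zero of $X$ is uniformly simple. The implicit function theorem
gives the estimate. Taking $Q_2=0$ shows that $M_Q$ is an embedding.

On the boundary $\lambda=L\,d\alpha-(E+q/2)\,d\tau$, where $\alpha$ is the
polar angle. The increment of $\alpha$ during a flight is a function on the
annulus. So the invariance of $\oint\lambda$ gives that of
$\oint u\,d\theta$.
\end{proof}

\section{Changing coordinates: a uniform normal form}

Fix $\sigma\ge3$. In this section and the next, $q$ is $C^\infty$, but all
constants depend only on $\sigma$, $T$ and a bound for $\|q\|_{C^\sigma}$.
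In particular they do not depend on $L$ or $e_0$. We assume that $\mu$ is
small and set
$$\eta=\mu h^\sigma .$$

\begin{lemma}\label{lem:nf}
There are coordinates $\varphi=\theta+O(\mu/h)$, $J=u+O(\mu)$ on the
cylinder in which, for $|J|\le1/4$, the map $M_Q$ reads
\begin{equation}\label{eq:nf}
\bar\varphi=\varphi+\omega(J)+O(\eta),\qquad \bar J=J+p(J)+O(\eta),
\end{equation}
with errors in the $C^4$ norm. Here $\omega-\omega_\kappa$ and its
derivatives are $O(\mu)$ and depend continuously on $(e_0,L)$, and
$|p^{(b)}|\le C\eta^{1-b/4}$ for $0\le b\le4$. The change of coordinates
and its inverse have bounded derivatives of each positive order.
\end{lemma}

\begin{proof}
Let $Q^\flat$ be the convolution of $Q$ with a fixed smooth, compactly
supported kernel of integral one whose moments of orders
$1,\dots,\lceil\sigma\rceil$ vanish. By Taylor's formula,
$$\|Q-Q^\flat\|_{C^3}\le C\eta,\qquad
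|\partial_\theta^aQ^\flat|\le C_a\,\mu h^{\min(a,\sigma)}\quad(a\ge0).$$
By Lemma~\ref{lem:map} it is enough to treat $M_{Q^\flat}$.

For $j\ge-1$ let $S^j$ be the class of functions on the annulus such that
$$|\partial_\theta^a\partial_u^bf|\le C_{ab}\,\mu h^{\min(j+a,\sigma)}
\qquad\hbox{for all }a,b\ge0 .$$
We use three rules.
\begin{itemize}
\item[(a)] $\partial_\theta S^j\subset S^{j+1}$, and
$S^iS^j\subset S^{i+j+1}$ because $\mu\le h$.
\item[(b)] If $0\le j\le\sigma$ and $f\in S^j$ has zero mean in $\theta$,
then $\int_0^\theta f\in S^{j-1}$, because the period is $T/h$.
\item[(c)] By (a) and the chain rule, $S^j$ is preserved by composition
with $(\theta,u)\mapsto(\theta+\nu(u)+\psi,u+\chi)$ and with its inverse,
if $\nu$ has bounded derivatives, $\psi\in S^{-1}$ and $\chi\in S^0$.
\end{itemize}
Write (\ref{eq:X}) in terms of the time $\theta_1$ elapsed since the
impact. The coefficient $Q^\flat(\theta+\theta_1)$ is in $S^0$, so the
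solution and the flight time differ from those for $Q=0$ by terms in $S^0$.
Integration by parts gives $\bar u-u=-2\int Q^\flat_\theta X\in S^1$. Hence
the map has the form
$$\bar\theta=\theta+\omega(u)+f,\qquad \bar u=u+p(u)+g,\qquad
f\in S^0,\quad p,g\in S^1,$$
initially with $\omega=\omega_\kappa$ and $p=0$. We improve $g$ and then
$f$ in finitely many steps, each of which shrinks the annulus by $O(\mu)$.

Suppose $g\in S^j$, $1\le j\le\sigma$. Move its mean into $p$, solve
$\omega\chi_\theta=-g$ with $\chi\in S^{j-1}$, and replace $u$ by $u+\chi$.
The new $g$ is
$$\chi(\bar\theta,\bar u)-\chi-\omega\chi_\theta+p(u)-p(u+\chi).$$
By Taylor's formula it consists of terms of the types $\chi_{\theta\theta}$,
$f\chi_\theta$, $(p+g)\chi_u$ and $p'\chi$, all in $S^{j+1}$. The new $f$
is still in $S^0$. We repeat this until $g\in S^j$ with $j>\sigma$.

Next suppose $f\in S^j$, $0\le j\le\sigma$. Move its mean into $\omega$,
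solve $\omega\psi_\theta=-f$ with $\psi\in S^{j-1}$, and replace $\theta$
by $\theta+\psi$. The new $f$ consists of terms of the types
$\psi_{\theta\theta}$, $f\psi_\theta$ and $(p+g)\psi_u$, all in $S^{j+1}$.
The class of $g$ does not change. At the end $f$, $g$ and all their
derivatives are $O(\eta)$. Every step is continuous in $(e_0,L)$.

By Lemma~\ref{lem:map} each circle $J=\hbox{const}$ meets its image, so
$|p|\le C\eta$. Since $p^{(4)}$ is bounded, interpolation gives the
estimates of $p^{(b)}$.
\end{proof}

\section{Invariant curves}

We use Moser's small twist theorem with the $C^4$ smallness condition that
follows from Herman's work \cite{He}; see Ortega \cite{Or}.

\medskip\noindent
{\bf Small twist theorem.} {\it There is $\eps_0>0$ with the following
property. Let $G(\xi,r)=(\xi+\beta+\gamma r+f,\ r+g)$ be a smooth embedding
of $\R/\Z\times[-1,1]$, where $\beta\in\R$, $0<|\gamma|\le1$ and
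$\|f\|_{C^4}+\|g\|_{C^4}\le\eps_0|\gamma|$. If every essential Jordan curve
meets its image, then $G$ has an invariant curve that is a graph over
$\R/\Z$.}
\medskip

Our cylinder is long, and scaling it to length one would spoil the $C^4$
estimates. Instead we use the standard device of renormalization, in which
the map and the deck translation exchange their roles.

\begin{lemma}\label{lem:long}
There is $\eps_1>0$ with the following property. Let
$F(\xi,r)=(\xi+1+\gamma r+f,\ r+g)$ be a smooth embedding of
$\R/\Lambda\Z\times[-2,2]$. Assume $F^*\lambda_0-\lambda_0=dS$ on this
annulus, where $d\lambda_0$ is an area form, and
$$\Lambda\ge1/\eps_1,\qquad 0<\Lambda|\gamma|\le\eps_1,\qquad
\|f\|_{C^4}+\|g\|_{C^4}\le\eps_1|\gamma| .$$
Then $F$ has an essential invariant Jordan curve.
\end{lemma}

\begin{proof}
Lift to the strip and replace $\xi$ by $\xi/(1+\gamma r)$. For
$|\xi|\le4\Lambda$ this change and its inverse have bounded derivatives.
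Let $T_1$ be the unit translation in $\xi$. Now $F=T_1+O(\eps_1\gamma)$ in
$C^4$, and the deck translation is $D(\xi,r)=(\xi+\Lambda/(1+\gamma r),r)$.

Let $\varrho(\xi)$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Put
$$\Psi=\hbox{id}+\varrho\cdot(F\circ T_1^{-1}-\hbox{id})
\qquad\hbox{for }0\le\xi\le1,$$
and extend $\Psi$ by the rule $\Psi\circ T_1=F\circ\Psi$. The extension is
smooth. By the chain rule $F^n=T_1^n+O(n\eps_1\gamma)$ in $C^4$ for
$n\le3\Lambda$. So $\Psi=\hbox{id}+O(\eps_1\Lambda\gamma)$ in $C^4$ on
$[0,3\Lambda]\times[-3/2,3/2]$, and it is an embedding.

The map $G=\Psi^{-1}D\Psi$ is defined on $[0,\Lambda]\times[-1,1]$ and
commutes with $T_1$. It therefore gives a map on $\R/\Z\times[-1,1]$, and
$$G(\xi,r)=(\xi+\Lambda-\Lambda\gamma r,\ r)+O(\eps_1\Lambda\gamma)
\quad\hbox{in }C^4 .$$
The form $\lambda_1=\Psi^*\lambda_0$ and the function $S_1=S\circ\Psi$ are
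$G$-invariant, and $T_1^*\lambda_1-\lambda_1=dS_1$. Take arcs $c$ from a
point $z$ to $T_1z$ and $c'$ from $z$ to $Gz$. The signed $d\lambda_1$-area
between the closed curve $c$ and its image is
$$\int_{c+T_1c'-Gc-c'}\lambda_1=S_1(Gz)-S_1(z)=0 .$$
Since $G$ preserves this area form, every essential curve meets its image.

For small $\eps_1$ the small twist theorem gives an invariant graph of $G$.
Parametrize its lift by $\xi$, and let $G$ act on it by $\xi\mapsto
g_1(\xi)$. On the image of this graph under $\Psi$, the map $F$ acts by
$\xi\mapsto\xi+1$ and $D$ acts by $g_1$. The arc $0\le\xi\le g_1(0)$
therefore projects to the required curve.
\end{proof}

\begin{proposition}\label{pr:curves}
There are $C$ and $e_*\ge1$ such that, for all $L$ and all $e_0\ge e_*$,
the map $M_Q$ has an essential invariant Jordan curve in each of the two
annuli $0<\pm u<C(\mu+\eta^{1/3})$.
\end{proposition}

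\begin{proof}
Put $\delta=\eta^{1/3}$, and let $|J-u|\le C_0\mu$. By (\ref{eq:twist})
there is $c>0$ such that, on the whole interval $|J|\le c$, either
$|\omega'|\ge c$ or $|\omega''|\ge c$. Fix a large constant $A$. For small
$\mu$ there is then a point $J_1$, of either prescribed sign, with
$$C_0\mu+2\delta<|J_1|\le C(\mu+A\delta),\qquad
|\omega'(J_1)|\ge A\delta .$$
Set $\varphi=\omega(J_1)\xi$ and $J=J_1+\delta r$. The map (\ref{eq:nf})
takes the form of Lemma~\ref{lem:long}, with
$$\gamma=\delta\,\frac{\omega'(J_1)}{\omega(J_1)},\qquad
\Lambda=\frac{T}{h\,\omega(J_1)},\qquad
\|f\|_{C^4}+\|g\|_{C^4}\le C\Big(\delta^2+\frac\eta\delta\Big)=2C\delta^2.$$
We have used $\delta^b|p^{(b)}|\le C\eta$, and $C$ does not depend on $A$.
Since $|\gamma|\ge A\delta^2/2$, the condition on $f$ and $g$ holds for
large $A$. Since $\sigma\ge3$, we have
$\Lambda|\gamma|\le C\delta/h\le C\mu^{1/3}$. So the other two conditions
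hold when $e_*$ is large. Lemma~\ref{lem:map} gives the exactness.
\end{proof}

\section{The size of the gain}\label{sec:gain}

\begin{theorem}\label{th:1}
Let $R$ be a positive periodic $C^k$ function, $5\le k\le6$. There is $C$,
depending only on $R$ and $k$, such that every trajectory of the breathing
circle satisfies
$$|E(t)-E(t_0)|\le C\,(1+E(t_0))^{1-k/6}$$
for all $t$ and $t_0$. In particular all velocities are bounded if $R$ is
$C^5$, and $|E(t)-E(t_0)|\le C$ on all trajectories if $R$ is $C^6$.
\end{theorem}

\begin{proof}
During one flight $E$ changes by $O(1)$. Indeed, if $|v|\le1$ then $E$ is
bounded, and otherwise the flight time is bounded and (\ref{eq:H}) applies.
So we only need to compare the values of $E$ at impacts. If $e<e_*$ at all
of them, these values differ by less than $e_*$.

Otherwise take as $e_0$ the value of $e$ at an impact with $e\ge e_*$, and
let $\sigma=k-2$. Suppose first that $q$ is smooth. The map $M_Q$ is
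injective and moves $u$ by $O(\mu)$, so it preserves each side of each
curve of Proposition~\ref{pr:curves}. Our impact has $u=0$. Hence all
earlier and later impacts lie between the two curves. Since
$\eta\le C\mu^{k/2}$, they satisfy
$$|E-E_0|\le Ce_0\,(\mu+\mu^{k/6})\le 2CE_0^{1-k/6}.$$
For $q\in C^\sigma$ we apply this to mollifications of $q$, which have no
larger $C^\sigma$ norm. The inequality passes to the limit, because a
finite piece of trajectory with transversal impacts depends continuously on
$q$ in the uniform norm. Finally, for large $e_*$ the energies at all
impacts are within a factor $2$ of $E_0$, so any of them can serve as the
reference.
\end{proof}

{\bf Remark}: If $\kappa$ stays away from $1/2$, then $|\omega'|\ge c$, and
Proposition~\ref{pr:curves} can be proved with $\delta=\eta^{2/5}$. For
$\sigma=3$ this is $O(\mu)$. So away from incidence at $45$ degrees, $C^5$
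already gives a uniform bound. The next lemma shows what happens at that
angle.

\begin{lemma}\label{lem:res}
Let $w_0$ be smooth and $2\pi$-periodic, and let
$1/R=\exp(w_0(\tau)+a\cos m\tau)$, with $m$ an integer and
$m^{-6}\le a\le m^{-5}$. For large $m$ there is a finite piece of
trajectory that starts with energy $E\sim m^2/4\pi^2$ and gains at least
$\frac12Ea^{1/3}-C$, where $C$ depends only on $w_0$.
\end{lemma}

\begin{proof}
By (\ref{eq:y}), $q=q_0+am^2(\cos m\tau+o(1))$, where $q_0$ corresponds to
$a=0$ and $o(1)$ refers to $m\to\infty$. Apply Lemma~\ref{lem:nf} to $q_0$
with $\sigma=5$ and $\kappa=1/2$, so that $h^2=\mu$. By (\ref{eq:twist}),
$\omega$ has a non-degenerate maximum at a point $J_*=O(\mu)$. By
continuity we can choose $E_0$ so that
$$mh\,\omega(J_*)=2\pi .$$
Then $\mu m^2\to4\pi^2$ and $\eta=O(m^{-7})=o(a)$.

Put $\vartheta=mh\varphi=m\tau+o(1)$ and $J=J_*+a^{1/3}r$, with $|r|\le1$.
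Passing from $q_0$ to $q$ adds $4\pi^2a(\cos m\tau+o(1))$ to $Q$. This
changes the solution of (\ref{eq:X}) and the flight time by $O(a)$. At time
$\theta_1$ after the impact, $X_\theta=1-2\theta_1+o(1)$. So $\bar u$
changes by
$$8\pi^2a\int_0^1\cos(\vartheta+2\pi\theta_1)(1-2\theta_1)\,d\theta_1+o(a)
=-8\pi a\sin\vartheta+o(a).$$
Together with (\ref{eq:nf}) this gives
$$\bar\vartheta=\vartheta+2\pi-a^{2/3}\big(\tfrac\pi4r^2+o(1)\big),\qquad
\bar r=r-a^{2/3}\big(8\pi\sin\vartheta+o(1)\big).$$
Start at $r=0$, $\vartheta=-\pi/2$. During the first $a^{-2/3}$ steps, and
while $|r|\le1$, the phase $\vartheta$ stays within $1$ of $-\pi/2$ modulo
$2\pi$. Each of these steps increases $r$ by at least $10a^{2/3}$, so $r$
passes $1$. By then $u$ has increased by at least $a^{1/3}-O(\mu)$. Since
$e_0=E_0/2$, the lemma follows.
\end{proof}

\begin{theorem}\label{th:2}
{\rm(i)} There is a positive periodic $R$, of class $C^k$ for all $k<6$,
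for which trajectories of the breathing circle have arbitrarily large gains
of energy.

{\rm(ii)} For each $5<k<6$ there are a positive periodic $R\in C^k$ and
$c>0$ such that $E(t)-E(t_0)\ge c\,E(t_0)^{1-k/6}$ holds, for some $t$, on
trajectories with arbitrarily large $E(t_0)$.
\end{theorem}

\begin{proof}
Let $a(m)=m^{-6}\log m$ in case (i) and $a(m)=m^{-k}$ in case (ii). In both
cases $m^2a(m)^{1/3}\to\infty$. Put
$$1/R=\exp\sum_ja(m_j)\cos m_j\tau,\qquad m_{j+1}\ge2m_j .$$
Choose $m_j$ so large that Lemma~\ref{lem:res}, with $w_0$ the sum of the
previous terms, gives a gain greater than $\frac13Ea(m_j)^{1/3}$. The later
terms change $q$ by $O(m_{j+1}^{-3})$. If the sequence grows fast enough,
each of these finite pieces of trajectory persists, with a gain of at least
$\frac14Ea(m_j)^{1/3}$. This has order $(\log m_j)^{1/3}$ in case (i) and
$E^{1-k/6}$ in case (ii). A lacunary series with coefficients
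$O(m_j^{-k})$ is $C^k$ for non-integer $k$. As $dt=R^2d\tau$, the function
$R$ is periodic and equally regular in $t$.
\end{proof}

\section{Other tables: growth of the energy}

Now let $R$ be $C^\infty$, and let the static billiard map of $\Omega$ have
positive topological entropy. By Katok's theorem \cite{Ka} it has a
hyperbolic periodic point with a transversal homoclinic point. Near that
point there is a horseshoe, which we take in Shilnikov's cross form
\cite{Sh}, as in \cite{GT1}.

That is, there are a coordinate square $\Pi=[-1,1]^2$ and two disjoint
strips $\Pi_0,\Pi_1\subset\Pi$. On each strip an iterate of the billiard
map is given. We denote both iterates by $F$. For $z\in\Pi_i$,
\begin{equation}\label{eq:cross}
\bar z=F(z)\iff(z^1,\bar z^2)=\Phi_i(\bar z^1,z^2),
\end{equation}
where $\Phi_i$ is smooth near $\Pi$, maps $\Pi$ into its interior, and is
$\frac1{10}$-Lipschitz in the maximum norm. The points that stay in the
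strips form a hyperbolic set $K$, coded by all two-sided sequences of $0$
and $1$. Let $\zeta^0$ be the fixed point $\dots000\dots$, and let
$\ell(z)$ be the length of the path from $z$ to $F(z)$.

Let $\cal H$ be the space of H\"older functions on $K$, of any exponent,
and let $\cal B$ be the subspace of coboundaries $\phi\circ F-\phi$,
$\phi\in\cal H$. Liv\v sic's theorem \cite[\S19.2]{KH} says that a function
in $\cal H$ with zero sum over every periodic orbit lies in $\cal B$. Fix
an algebraic complement $\cal W$ of $\cal B$ in the space of functions that
vanish at $\zeta^0$. Then
${\cal H}={\cal B}\oplus\R\ell\oplus{\cal W}$.

We return to (\ref{eq:y}). Put $\eps=1/|y'|$, $V=|y|^2/2$ and
$a_j=\eps^{j+2}q^{(j)}(\tau)$. In terms of the arclength $s$ we have
$\tau_s=\eps$ and
\begin{equation}\label{eq:jets}
y_{ss}=-a_0(y-V_s\,y_s),\quad (\log\eps)_s=a_0V_s,\quad
(a_j)_s=a_{j+1}+(j+2)a_0a_jV_s .
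\end{equation}
Give $a_j$ the weight $j+2$. Let ${\cal P}_n$ be the space of polynomials
in $a=(a_0,a_1,\dots)$ that are homogeneous of weight $n$, and let $D$ be
the derivation $Da_j=a_{j+1}$. For $P\in{\cal P}_n$ we have
$P(a)=\eps^nP[q]$, where $P[q]=P(q,q',\dots)$.

The impacts that define $F$ are transversal. Following them for the moving
table gives a map $(z,\tau,\eps)\mapsto(\bar z,\bar\tau,\bar\eps)$ that is
smooth up to $\eps=0$. Solving (\ref{eq:jets}) by successive approximations
gives its Taylor series in $\eps$:
\begin{equation}\label{eq:exp}
\bar z=F(z)+O_2,\qquad \bar\eps=\eps(1+O_2),\qquad
\bar a_j=a_j+\ell(z)a_{j+1}+O_{j+4}.
\end{equation}
Here $O_n$ is a series in $a$ with terms of weight at least $n$, whose
coefficients are smooth in $z$ and do not depend on $q$.

\begin{lemma}\label{lem:Z}
There is a formal series $Z(\zeta,a)=\zeta+\sum_{n\ge2}Z_n$, with
$Z_n\in{\cal H}^2\otimes{\cal P}_n$, such that $z=Z(\zeta,a)$ implies
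$\bar z=Z(F\zeta,\bar a)$.
\end{lemma}

\begin{proof}
By (\ref{eq:exp}), the equation of weight $n$ says that
$Z_n(F\zeta,a)-dF(\zeta)Z_n(\zeta,a)$ equals an expression in the previous
terms. We solve it by summing the stable component over the past and the
unstable component over the future. The sums converge exponentially and the
splitting is H\"older, so the solution is H\"older.
\end{proof}

We look for an adiabatic invariant of the form
$$I=\eps^{-2}\Big(\tfrac12+\sum_{n\ge2}U_n(\zeta,a)\Big),\qquad
U_n\in{\cal H}\otimes{\cal P}_n .$$
For $z=Z(\zeta,a)$ its increment in one step is a formal series
\begin{equation}\label{eq:G}
\bar I-I=\eps^{-2}\sum_{n\ge2}G_n(\zeta,a),\qquad
G_n\in{\cal H}\otimes{\cal P}_n .
\end{equation}
When $Z$ and $I$ are truncated at weight $n$, Lemma~\ref{lem:Z} holds with
error $O(\eps^{n+1})$. Likewise (\ref{eq:G}), summed up to weight $n$,
holds with error $O(\eps^{n-1})$. Also $I=E+O(1)$.

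\begin{lemma}\label{lem:mean}
Let $q$ be smooth and periodic and let $\Gamma\subset K$ be a periodic
orbit. If $G_j[q]$ vanishes on $\Gamma$ for all $\tau$ and all $j<n$, then
$\phi(\tau)=\sum_{\zeta\in\Gamma}G_n[q](\zeta,\tau)$ has zero mean.
\end{lemma}

\begin{proof}
Truncate at weight $n$ and fix $\zeta\in\Gamma$. On the surface
$z=Z(\zeta,a)$ use the coordinates $(\tau,I)$. There $z=\zeta+O(\eps^2)$,
so $d(y'\cdot dy)=O(1)\,d\eps\wedge d\tau$, while $\partial_\eps H$ and
$\partial_\eps I$ are both asymptotic to $-\eps^{-3}$. Hence
$d\lambda=-(1+o(1))\,dI\wedge d\tau$.

Follow the closed curve $I=\eps_*^{-2}/2$ once around $\Gamma$. This
preserves $\oint\lambda$. The image lies within $O(\eps_*^{n+1})$, in $z$,
of the surface. Projecting it to the surface changes $\oint\lambda$ by
$O(\eps_*^n)$ and gives a curve
$I=\eps_*^{-2}/2+\eps_*^{n-2}(\phi(\tau)+o(1))$. By Stokes' theorem
$\eps_*^{n-2}(\int\phi+o(1))=O(\eps_*^n)$. Let $\eps_*\to0$.
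\end{proof}

\begin{lemma}\label{lem:W}
The series $I$ can be chosen, independently of $q$, so that
$G_n\in{\cal W}\otimes{\cal P}_n$ for all $n$.
\end{lemma}

\begin{proof}
Suppose this holds below weight $n$. Adding $\phi P$ to $U_n$ adds
$(\phi\circ F-\phi)P$ to $G_n$. So we may assume that
$G_n\in\ell P+{\cal W}\otimes{\cal P}_n$ for some $P\in{\cal P}_n$.
Lemma~\ref{lem:mean} for $\Gamma=\{\zeta^0\}$ shows that $\int P[q]=0$ for
every periodic $q$. The first variation gives
${\cal E}P:=\sum_j(-D)^j\partial P/\partial a_j=0$. Each component $P_d$ of
degree $d\ge1$ satisfies $d\cdot P_d\equiv a_0{\cal E}P_d=0$ modulo the
image of $D$, by integration by parts. So $P=D\tilde P$ with
$\tilde P\in{\cal P}_{n-1}$; for $n=2$ this means $P=0$. By (\ref{eq:exp}),
subtracting $\tilde P$ from $U_{n-1}$ subtracts $\ell P$ from $G_n$.
Neither operation changes the $G_j$ with $j<n$.
\end{proof}

Fix such an $I$. The next statement is where the geometry of the billiard
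enters.

\begin{proposition}\label{pr:lin}
There is $r\ge1$ such that the monomial $a_r$ has a non-zero coefficient in
$G_{r+2}$.
\end{proposition}

\begin{proof}
Let $u_j(\zeta)$ be the coefficient of $a_j$ in $U_{j+2}$. By
(\ref{eq:jets}), the coefficient of $a_j$ in $G_{j+2}$ is the coefficient
of $\nu^j$ in the formal series
\begin{equation}\label{eq:lin}
e^{\nu\ell(\zeta)}u(F\zeta)-u(\zeta)-\int_0^{\ell(\zeta)}e^{\nu s}V_s\,ds,
\qquad u=\sum_ju_j\nu^j,
\end{equation}
where $V$ is taken along the static trajectory. For $j=0$ this is a
coboundary, so $G_2=0$.

Suppose that (\ref{eq:lin}) vanishes identically. On the path from $\zeta$
to $F\zeta$ put
$$\sum_j\phi_j(s)\nu^j
=e^{-\nu s}\Big(u(\zeta)+\int_0^se^{\nu s_1}V_s(s_1)\,ds_1\Big).$$
These pieces fit together. So along every trajectory of $K$ we get bounded
continuous functions $\phi_j$, with $\phi_0=V+\hbox{const}$ and
$d\phi_j/ds=-\phi_{j-1}$.

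Take the trajectory with itinerary $\dots0001000\dots$. As $s\to\pm\infty$
it converges exponentially to time shifts of the periodic trajectory of
$\zeta^0$, whose length we call $\ell_0$. Put
$\Delta_j(s)=\phi_j(s+\ell_0)-\phi_j(s)$. Then $\Delta_0$ decays
exponentially at both ends. If $\Delta_{j-1}$ does, then $\Delta_j$
converges exponentially at both ends, and the limits are zero because
$\Delta_{j+1}$ is bounded. So all $\Delta_j$ decay exponentially, and all
moments of $\Delta_0$ vanish. Its Fourier transform is analytic in a strip,
so $\Delta_0=0$.

Thus $|y(s)|$ is periodic. It therefore equals $|y_0(s)|$, where $y_0$ is
the periodic trajectory approached as $s\to+\infty$. Since the origin is
interior to $\Omega$, the impacts are exactly the points where $V_s$ jumps.
So $y$ and $y_0$ have the same impact times, and the triangles formed by
the origin and corresponding chords are congruent. For large $s$ they are
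close to each other, hence equally oriented or both degenerate. The tail of
$y$ is then the image of that of $y_0$ under a fixed rotation, which is the
identity by convergence. So $y$ is periodic, which contradicts its
itinerary.
\end{proof}

Expand $G_{r+2}$ in a basis of $\cal W$. One of the coefficients is a
polynomial that contains $a_r$. After normalization, its vanishing on $q$
is an equation
\begin{equation}\label{eq:ode}
q^{(r)}=P(q,q',\dots,q^{(r-2)}),
\end{equation}
where $P\in{\cal P}_{r+2}$ has only monomials of degree at least two, and
may be zero. This equation is determined by the static table and the
choices made above, not by $R$.

\begin{theorem}\label{th:3}
Let the static billiard in $\Omega$ have positive topological entropy. If
$R$ is a positive periodic $C^\infty$ function and $q=R^3\ddot R$ is not a
solution of (\ref{eq:ode}), then the billiard in $R(t)\Omega$ has a
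trajectory with
$$c\,t^{2/(r+1)}\le E(t)\le C\,t$$
for all large $t$, where $c>0$.
\end{theorem}

\begin{proof}
Let $n$ be the least weight for which $g=G_n[q]$ is not identically zero.
Then $3\le n\le r+2$. Truncate $Z$ and $I$ at weight $n$. We have
$g(\zeta^0,\tau)=0$, and for some $\tau$ the function $g(\cdot,\tau)$ is
not a coboundary. By Liv\v sic's theorem there is a periodic orbit $\Gamma$
such that
$$g_\Gamma(\tau)=\sum_{\zeta\in\Gamma}g(\zeta,\tau)\Big/
\sum_{\zeta\in\Gamma}\ell(\zeta)$$
is not identically zero. By Lemma~\ref{lem:mean} it is positive on an
interval $[\alpha,\beta]$, with $\beta-\alpha<T$.

{\it Choice of the itinerary.} Fix a small $c_0>0$ and put
$b=(\tau,\log\eps)$. In the variables $(z,b)$ the true map is
$O(\eps)$-close in $C^1$ to $F\times\hbox{id}$. Call a curve horizontal if
it is a graph over $z^1\in[-1,1]$, with $|z^2|\le1$, on which $z^2$ is
$1$-Lipschitz and $b$ is $c_0$-Lipschitz. Suppose $\eps\le\eps_2$ on such a
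curve, with $\eps_2$ small compared with $c_0$. For either symbol and each
$\bar z^1\in[-1,1]$, the perturbed equation (\ref{eq:cross}) determines a
point of the curve by contraction. Its coordinates $z^1$ and $\bar z^2$ are
$\frac15$-Lipschitz in $\bar z^1$, and $\bar b$ is
$(c_0/5+O(\eps))$-Lipschitz. So for either symbol a subarc is mapped onto a
new horizontal curve.

Start with a horizontal curve on which $\tau=\alpha$ and $\eps$ is constant
and very small. At each step read $\tau$ at the point $z^1=0$ of the
current curve. For $j=0,1,\dots$, follow the symbols of $\Gamma$ from the
step when this value first reaches $\alpha+jT$ until it first reaches
$\beta+jT$. Use the symbol $0$ otherwise. Continue as long as
$\eps\le\eps_2$. Along any orbit that stays on these curves, the switches
occur within $2c_0$ of the prescribed values of $\tau$.

{\it Distance from the formal horseshoe.} Let $(z_i,\tau_i,\eps_i)$,
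$0\le i\le N$, be such an orbit. Take an orbit $\zeta_i$ in $K$ with the
same symbols, and let $d_i=z_i-Z(\zeta_i,a(\tau_i,\eps_i))$. By
(\ref{eq:exp}) and Lemma~\ref{lem:Z},
$$d_{i+1}=F(z_i)-F(z_i-d_i)+O(\eps_i^2|d_i|+\eps_i^{n+1}).$$
Then (\ref{eq:cross}) gives
$|d_i|\le\frac14\max(|d_{i-1}|,|d_{i+1}|)+C\eps_i^{n+1}$ for $0<i<N$. As
$\eps_{i+1}/\eps_i$ is close to one, iteration gives
$|d_i|\le C(\eps_i^{n+1}+4^{-i}+4^{i-N})$. Moving $z$ by $d_i$ changes
$\bar\tau$ by $O(\eps|d_i|)$ and $\bar\eps$ by $O(\eps^3|d_i|)$, and hence
$\bar I$ by $O(|d_i|)$. Therefore
\begin{equation}\label{eq:step}
I_{i+1}-I_i=\eps_i^{n-2}g(\zeta_i,\tau_i)+O(\eps_i^{n-1})
+O(4^{-i}+4^{i-N}).
\end{equation}

{\it Gain in one period.} By (\ref{eq:H}), $\eps$ is constant up to a
factor $1+O(\eps^2)$ during one period. The point $\zeta_i$ is
exponentially close to $\Gamma$ or to $\zeta^0$, in terms of the number of
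steps to the nearest switch or end of the orbit. Also
$\tau_{i+1}-\tau_i=\eps_i\ell(z_i)+O(\eps_i^3)$. So the first two terms on
the right of (\ref{eq:step}), summed over a full period, give
$$\eps^{n-3}\Big(\int_\alpha^\beta g_\Gamma\,d\tau+O(c_0)+o(1)\Big)
\ge c_1\eps^{n-3},$$
with $c_1>0$, if $c_0$ and then $\eps_2$ are small. The last term of
(\ref{eq:step}) has bounded total sum. Hence $E$ never falls more than a
fixed constant below its initial value. If the initial $\eps$ is small
enough, $\eps$ never reaches $\eps_2$ and the construction never stops. The
nested subarcs of the first curve then give an infinite orbit.

For this orbit let $I^{(j)}$ be the value of $I$ after $j$ periods. Letting
$N\to\infty$, we get
$$I^{(j+1)}\ge I^{(j)}+c_2\,(I^{(j)})^{-(n-3)/2}-C\,4^{-j}.$$
By (\ref{eq:H}), $I^{(j)}\le C(1+j)$, so the last term is negligible for
large $j$. It follows that $I^{(j)}\ge c\,j^{2/(n-1)}$, and $n-1\le r+1$.
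\end{proof}

\begin{corollary}
The conclusion of Theorem~\ref{th:3} holds for a positive periodic
$C^\infty$ function $R$ in each of the following cases.
\begin{itemize}
\item[\rm(i)] $R$ is not real analytic.
\item[\rm(ii)] $R$ is entire and has a simple complex zero. This includes
every $R=R_0(1+b\cos\nu t)$ with $0<b<1$ and $\nu\ne0$.
\item[\rm(iii)] $R$ has a given period, is not constant, and is
sufficiently $C^{r+2}$-close to a given positive constant.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose $q$ solves (\ref{eq:ode}). Then $q$ is analytic. By (\ref{eq:y}) so
is $R$, both in $\tau$ and in $t$. This excludes (i).

In case (ii), equation (\ref{eq:ode}) holds for all complex $t$, with
$d/d\tau=R^2d/dt$. At the simple zero of $R$, the function $q=R^3\ddot R$
vanishes to a finite order $p\ge3$, and $q^{(j)}$ vanishes to order exactly
$p+j$. A monomial of degree $d\ge2$ and weight $r+2$ vanishes to order
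$r+2+d(p-2)>p+r$. So the two sides of (\ref{eq:ode}) cannot agree.

In case (iii), $q$ and all its derivatives have real zeros. Hence
$\|q\|_{C^r}\le C\|q^{(r)}\|_{C^0}\le C'\|q\|_{C^r}^2$. Since
$\|q\|_{C^r}$ is small, $q=0$ and $R$ is constant.
\end{proof}

{\bf Remark}: By (\ref{eq:lin}), the coefficient of $a_1$ in $G_3$ equals
$\int_0^\ell V\,ds$ modulo ${\cal B}\oplus\R\ell$. If two periodic
trajectories of $K$ have different averages of $|y|^2$, we can take $r=1$.
Then every non-constant $R$ gives linear growth, the fastest that
(\ref{eq:H}) allows. This is the first-order situation of
\cite{BT,DLS,GT1}. Proposition~\ref{pr:lin} removes the need for such an
assumption.

\medskip
Finally we note what is not settled here. The exponent $6$ is sharp for a
uniform bound on the circle, but we do not claim that $C^5$ is needed for
boundedness alone. We do not know whether a non-constant $R$ that satisfies
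(\ref{eq:ode}) can actually keep all energies bounded.
Theorem~\ref{th:3} says nothing about tables of zero entropy, such as
ellipses.

\end{document}
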